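\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Q}{\mathcal{Q}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Roman{Theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Critical regularity of histories for the well-posedness of differential equations with state-dependent delays}
\author{Claude}
\date{Autonomous unpublished manuscript}
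\maketitle

\begin{abstract}
For a smooth differential equation with finitely many delays depending on time and on the present state, we ask in which spaces of non-Lipschitz histories the initial value problem is well-posed.
We introduce an index $\kappa\in\{1,2,\dots,\infty\}$, computed from derivatives of the equation, and prove well-posedness in the little H\"older space $c^\alpha$ for $\alpha\ge 1-1/\kappa$ and in the Sobolev space $W^{1,p}$ for $p\ge\kappa$.
For autonomous equations with distinct delays that are either scalar with monotone feedback or generic, we determine exactly which of these spaces give a well-posed problem.
A generic system in $\R^n$ with one delay is well-posed in $W^{1,2n+1}$, so it does not need the Lipschitz assumption that has been customary since Driver's counterexample of 1963.
With two delays, uniqueness can fail even when both delayed arguments increase strictly.
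The obstruction is then a curvature, the critical exponent is $1/2$, and Brownian histories lie on the side of uniqueness.
\end{abstract}

\tableofcontents

\section{Introduction}

In a differential equation with state-dependent delays, the solution itself selects the past times at which it is read. We consider the class
\begin{equation}\label{eq:dde}
\dot x(t)=f\bigl(t,x(t),x(t-\tau_1(t,x(t))),\dots,x(t-\tau_m(t,x(t)))\bigr)\qquad (x(t)\in\R^n)
\end{equation}
with smooth $f$ and smooth delays $0<\tau_j<r$; see \cite{HKWW} for models and background. Such an equation defines a dynamical system only after one has chosen a space of histories in which its initial value problem (IVP) is well-posed. Our aim is to decide which H\"older and Sobolev spaces have this property.

\medskip
We first recall what is known. Driver proved uniqueness for Lipschitz histories \cite{Driver-b} and showed that a history with a square-root singularity can have two solutions \cite{Driver-a}; see also \cite{Winston70}. The general theories developed since then use histories that are at least Lipschitz. This is so for almost Lipschitz functionals \cite{MNP}, for the solution manifold \cite{Walther}, and for Nishiguchi's theory of prolongations \cite{N18}, which is our starting point. Frohberg and Waurick \cite{FW} work in the norm of $H^1$, but they also assume a Lipschitz history, and they show by an example that $H^1$ itself is too large in general. Rougher histories have been admitted under structural conditions, mainly of two kinds (see also \cite{HFW} for abstract equations).
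\begin{itemize}
\item The delay ignores the most recent past \cite{Rez09,N17}. For \eqref{eq:dde} this means that the delays do not depend on $x(t)$.
\item There is one delay, and the delayed argument has nonzero speed. Uniqueness for continuous histories was proved by Winston \cite{Winston74} for positive speed, and by Rezounenko \cite{Rez26} for either sign. The latter paper also constructs families of non-unique solutions and asks which properties of the equation and of the history are responsible for them.
\end{itemize}
We know of no earlier result that locates the threshold of regularity when a delayed argument can stop, or when several delayed arguments move at different speeds.

\medskip
To state our results, write $\sigma_j(t,x)=t-\tau_j(t,x)$ for the delayed arguments and $y=(y_1,\dots,y_m)$ for the delayed values, and put
\[
X=\partial_t+f(t,x,y)\cdot\nabla_x,\qquad g_j=X\sigma_j .
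\]
Here $y$ is a parameter, and $g_j$ is the speed of $\sigma_j$ along solutions. A point $P=(t,x,y)$ of the domain $U$ of $f$ is \emph{regular} if no $g_j$ vanishes at $P$, and is a \emph{turning point} otherwise. The \emph{order} $k_j(P)$ is the least $k\ge1$ with $X^k\sigma_j(P)\ne0$, or $\infty$ if there is none. A turning point is \emph{synchronous} if all differences $\tau_j-\tau_1$ are constant near $(t,x)$, which is automatic for one delay. At regular points we define a \emph{curvature} $\Omega=(\Omega_{ij})$ in Section~\ref{sec:form}. It vanishes for one delay, and for scalar equations it is
\[
\Omega_{ij}=\partial_{y_i}\partial_{y_j}\log|g_j/g_i| .
\]
The \emph{index} of \eqref{eq:dde} is $\kappa=\sup_{P\in U}\kappa(P)$, where
\[
\kappa(P)=
\begin{cases}
1 & \text{if $P$ is regular and $\Omega(P)=0$},\\
2 & \text{if $P$ is regular and $\Omega(P)\ne0$},\\
k_1(P) & \text{if $P$ is a synchronous turning point},\\
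\infty & \text{if $P$ is any other turning point}.
\end{cases}
\]
Let $c^\alpha$ be the little H\"older space of histories, with $c^0$ the space of all continuous histories. Throughout, $0\le\alpha<1$ and $1<p<\infty$. Maximal well-posedness means unique maximal solutions that depend continuously on the data (Definition~\ref{dfn:wp}).

\begin{Theorem}\label{thm:suff}
The following hold for every smooth equation \eqref{eq:dde}.
\begin{enumerate}
\item[\rm(i)] If $\alpha\ge1-1/\kappa$, then the IVP is maximally well-posed in $c^\alpha$.
\item[\rm(ii)] If $p\ge\kappa$, or if there is no turning point, then it is maximally well-posed in $W^{1,p}$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{thm:nec}
Suppose that \eqref{eq:dde} is autonomous and that $\tau_i(x)\neq\tau_j(x)$ for all $x$ and $i\ne j$. Assume one of the following:
\begin{enumerate}
\item[\rm(a)] $n=1$, and the derivatives $\partial f/\partial y_j$ vanish nowhere;
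\item[\rm(b)] $f$ belongs to a certain residual subset of $C^\infty(U,\R^n)$ (Whitney topology), which depends only on $U$ and the delays.
\end{enumerate}
Then the conditions in {\rm(i)} and {\rm(ii)} are also necessary: when one of them fails, some history in the corresponding space has two different solutions. In case {\rm(b)} with $m=1$ we have $\kappa\le2n+1$.
\end{Theorem}

These theorems separate three regimes.

\smallskip
\textbf{$\bullet$ One delay:}
The critical H\"older exponent is one of $0,\frac12,\frac23,\frac34,\dots,1$. The value $0$ is the case of Winston and Rezounenko. Driver's example has turning points of infinite order and is therefore infinitely degenerate. A generic autonomous scalar equation is well-posed in $c^{2/3}$ and in $W^{1,3}$.

\smallskip
\textbf{$\bullet$ Several delays without turning points:}
Winston's theorem does not extend to this case. Uniqueness for continuous histories can fail arbitrarily close to an equilibrium, where all delayed arguments have speed almost $1$. It always holds in $c^{1/2}$, and for almost every Brownian history (Corollary~\ref{cor:BM}).

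\smallskip
\textbf{$\bullet$ Several delays with a non-synchronous turning point:}
In the setting of Theorem~\ref{thm:nec}, no space $c^\alpha$ or $W^{1,p}$ is admissible. Here the Lipschitz assumption is optimal on both scales.

\smallskip
Theorem~\ref{thm:nec} needs some nondegeneracy, since $\kappa$ can be large even when $f$ does not depend on $y$. We do not classify the remaining degenerate equations. We also do not treat delays that depend on past values; Example~\ref{ex:nested} shows that they behave differently.

\medskip
The proofs use several earlier ideas. At turning points we combine Winston's use of the delayed argument as independent variable with Nagumo's uniqueness argument \cite{Nagumo}. At regular points the variational equation turns out to be a linear equation driven by the delayed values. The exponent $1/2$ is the one from Young integration \cite{Young}, and Lemma~\ref{lem:sew} is a borderline variant of multiplicative sewing \cite{FPM}. Producing a commutator by fast rotation is classical \cite{KJ}, and Davie \cite{Davie} used it to construct non-unique solutions of rough differential equations. Young-type estimates were recently applied to the uniqueness threshold for random vector fields in \cite{CHR}.

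Section~\ref{sec:form} fixes the formulation, and Section~\ref{sec:spaces} reduces well-posedness to local uniqueness. Local uniqueness and non-uniqueness are proved in Sections~\ref{sec:uniq} and~\ref{sec:nonuniq}. The main theorems follow in Section~\ref{sec:main}, and applications in Section~\ref{sec:appl}. The appendix contains a lemma on linear systems.

\subsubsection*{Notation}
We write $I=[-r,0]$ and, as in \cite{N18}, $I_tx(\theta)=x(t+\theta)$ for $\theta\in I$. For $\alpha>0$, $C^\alpha$ is the usual H\"older space and $c^\alpha$ is the closure of $C^\infty(I,\R^n)$ in it. Elements of $c^\alpha$, including $\alpha=0$, satisfy $|\phi(s)-\phi(s')|=o(|s-s'|^\alpha)$. We put $W^{1,p}=W^{1,p}(I,\R^n)$. The letter $C$ denotes constants, and $a\asymp b$ means $C^{-1}b\le a\le Cb$.

\section{Formulation and notions}\label{sec:form}

Let $U\subset\R\times\R^n\times(\R^n)^m$ be open and $f\in C^\infty(U,\R^n)$. Let the $\tau_j$ be $C^\infty$ functions with values in $(0,r)$ on the projection of $U$ to the $(t,x)$-space. For autonomous equations we omit $t$ and regard $U$ as a subset of $\R^{n(m+1)}$.

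\subsection{Maximal well-posedness}

The right-hand side of \eqref{eq:dde} is $F(t,I_tx)$, where $F$ is continuous on an open subset $\dom(F)$ of $\R\times c^0$. The IVP is
\begin{equation}\label{eq:ivp}
\dot x(t)=F(t,I_tx)\quad(t\ge t_0),\qquad I_{t_0}x=\phi. \tag{$*$}
\end{equation}
We say that \emph{local uniqueness} holds at $(t_0,\phi)$ if any two solutions agree on some interval $[t_0,t_0+T]$ with $T>0$.

\begin{definition}[cf.\ \cite{N18}]\label{dfn:wp}
Let $H$ be $c^\alpha$ or $W^{1,p}$. The IVP is \emph{maximally well-posed in $H$} if
\begin{enumerate}
\item[(i)] every $(t_0,\phi)\in\dom(F)$ with $\phi\in H$ has a unique maximal solution $x(\cdot\,;t_0,\phi)$, and
\item[(ii)] $(s,t_0,\phi)\mapsto I_{t_0+s}\,x(\cdot\,;t_0,\phi)$ is a continuous map into $H$ with open domain in $[0,\infty)\times\R\times H$.
\end{enumerate}
\end{definition}

\subsection{The reduced equation}

In local questions we take $t_0=0$. Put $x_0=\phi(0)$ and $s_j=\sigma_j(0,x_0)\in(-r,0)$, and let $\psi_j$ be the germ of $\phi$ at $s_j$. The \emph{base point} is $P=(0,x_0,y^0)$, where $y_j^0=\psi_j(s_j)$. For small $t\geq0$, problem \eqref{eq:ivp} is equivalent to
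\begin{equation}\label{eq:R}
\dot x=b(t,x):=f\bigl(t,x,\psi_1(\sigma_1(t,x)),\dots,\psi_m(\sigma_m(t,x))\bigr),\qquad x(0)=x_0 .
\end{equation}
Conversely, suppose that the $s_j$ are distinct. Then any continuous germs with $\psi_j(s_j)=y_j^0$ that are smooth off $s_j$ can be joined into a history with base point $P$ that is smooth off $\{s_1,\dots,s_m\}$.

We call $\dot x=f(t,x,y^0)$ the \emph{frozen equation}. Along its solution through $(0,x_0)$, the $k$th derivative of $\sigma_j$ at $t=0$ is $X^k\sigma_j(P)$.

\subsection{Curvature}

At regular points, and for $\eta\in\R^n$, define the $n\times n$ matrix (a column times a row)
\[
W_j[\eta]=\frac1{g_j}\,(D_{y_j}f\,\eta)\,D_x\sigma_j .
\]
Suppose that the $\psi_j$ are $C^1$ at the points read by a solution of $\dot x=b(t,x)$. Then $y_j(t)=\psi_j(\sigma_j(t,x(t)))$ satisfies $\dot y_j=g_j\psi_j'(\sigma_j)$. As long as $(t,x(t),y(t))$ is regular, the variational equation is therefore
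\begin{equation}\label{eq:V}
\dot v=A(t)v,\qquad A=D_xf+\sum_jW_j[\dot y_j].
\end{equation}

\begin{definition}
Let $\partial_\eta$ denote the derivative in $y_i$ in the direction $\eta$, and $\partial_\zeta$ the derivative in $y_j$ in the direction $\zeta$. The \emph{curvature} is
\[
\Omega_{ij}[\eta,\zeta]=\partial_\eta W_j[\zeta]-\partial_\zeta W_i[\eta]+W_j[\zeta]W_i[\eta]-W_i[\eta]W_j[\zeta].
\]
\end{definition}

The identities $\Omega_{ij}=0$ are the integrability conditions of the linear system
\begin{equation}\label{eq:G}
D_{y_j}G\,\eta=W_j[\eta]\,G\qquad(\eta\in\R^n,\ 1\le j\le m).
\end{equation}

\begin{lemma}\label{lem:curv}
\begin{enumerate}
\item[\rm(i)] $\tr\Omega_{ij}[\eta,\zeta]=\partial_\eta\partial_\zeta\log|g_j/g_i|$.
\item[\rm(ii)] If $\sigma_i$ and $\sigma_j$ have the same differential at $(t,x)$, then $\Omega_{ij}=0$ at every regular point $(t,x,y)$. In particular $\Omega_{jj}=0$.
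\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\partial_\zeta g_j=D_x\sigma_jD_{y_j}f\,\zeta$, we have $\tr W_j[\zeta]=\partial_\zeta\log|g_j|$, and a commutator has trace zero.

(ii) Fix a regular point $(t,x,y^0)$. Put $\ell=D_x\sigma_i=D_x\sigma_j$ and $g=g_i=g_j$, and let $G(y)=\Id+(f(y)-f(y^0))\ell/g(y^0)$. Then $\ell G=(g/g(y^0))\ell$, so $G$ satisfies \eqref{eq:G} for the indices $i$ and $j$. Equality of mixed derivatives gives $\Omega_{ij}G=0$, and $G(y^0)=\Id$.
\end{proof}

\section{Properties of history spaces}\label{sec:spaces}

\subsection{From local uniqueness to maximal well-posedness}

We use the following classical result, with time adjoined as an unknown.

\begin{fact}[{\cite[Chapter 2, Theorems 2.1 and 2.2]{HVL}}]\label{fact}
Let $F$ be continuous on an open subset of $\R\times c^0$. Then \eqref{eq:ivp} has a local solution for each $(t_0,\phi)$ in this set. Suppose that the solution $x$ exists and is unique on $[t_0,t_0+T]$, and that $(t_\nu,\phi_\nu)\to(t_0,\phi)$. Then for large $\nu$ the maximal solutions $x_\nu$ through $(t_\nu,\phi_\nu)$ exist on $[t_\nu,t_\nu+T]$, and $x_\nu(t_\nu+\cdot)\to x(t_0+\cdot)$ uniformly on $[-r,T]$.
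\end{fact}

\begin{proposition}\label{prop:wp}
Let $H$ be $c^\alpha$ or $W^{1,p}$. If local uniqueness holds at every $(t_0,\phi)\in\dom(F)$ with $\phi\in H$, then the IVP is maximally well-posed in $H$.
\end{proposition}

\begin{proof}
Let $u\colon[-r,T]\to\R^n$ satisfy $I_0u\in H$ and $u|_{[0,T]}\in C^1$. Then $u$ belongs to the analogue of $H$ on $[-r,T]$, and
\begin{equation}\label{eq:prol}
\|I_su\|_H\le C_T\Bigl(\|I_0u\|_H+\sup_{[0,T]}|\dot u|\Bigr)\qquad(0\le s\le T).
\end{equation}
Since smooth functions are dense in that space, $s\mapsto I_su\in H$ is continuous. In particular, histories of solutions stay in $H$. Applying local uniqueness at the last time up to which two solutions agree, we obtain uniqueness of maximal solutions.

Now let $(t_\nu,\phi_\nu)\to(t_0,\phi)$ in $\R\times H$. Fact~\ref{fact} shows that the domain in Definition~\ref{dfn:wp} is open and that the shifted solutions converge uniformly. By the continuity of $F$, their derivatives converge uniformly on $[0,T]$. Applying \eqref{eq:prol} to their differences gives the required continuity.
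\end{proof}

\subsection{Histories with diffuse quadratic oscillation}

We extend histories to $\R$ by constants. Let $\osc_h\psi(s)$ be the diameter of $\psi([s-h,s+h])$.

\begin{definition}
The class $\Q$ consists of the bounded functions $\psi\colon\R\to\R^n$ that are H\"older continuous with some positive exponent and satisfy, for every $s_0\in\R$,
\[
\lim_{\ell\to0}\ \limsup_{h\to0}\ \frac1h\int_{s_0-\ell}^{s_0+\ell}(\osc_h\psi(s))^2\,ds=0 .
\]
\end{definition}

\begin{lemma}\label{lem:Q}
$\Q$ is a translation invariant linear space. It contains $C^{1/2}$, $W^{1,p}$, and almost every Brownian path on $I$.
\end{lemma}

\begin{proof}
Only the last two inclusions need proof. If $\psi\in W^{1,p}$, then $\psi$ is H\"older continuous and $\osc_h\psi(s)\le\int_{s-h}^{s+h}|\psi'|$. Hence $h^{-1}\int(\osc_h\psi)^2\le2\|\psi'\|_{L^1}\sup\osc_h\psi\to0$.

Brownian paths are H\"older continuous. Let $J$ be an interval with dyadic endpoints, and let $Z_\nu$ be the sum of the squared oscillations of the path over the dyadic subintervals of $J$ of length $2^{-\nu}$. By independence and scaling, $Z_\nu$ has mean at most $C|J|$ and variance $O(2^{-\nu})$. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely $\limsup Z_\nu\le C|J|$ for all such $J$. If $h\le2^{-\nu}<2h$, then $[s-h,s+h]$ is covered by three consecutive dyadic intervals. So for a compact interval $J'$ in the interior of $J$ and small $h$, we have $h^{-1}\int_{J'}(\osc_h\psi)^2\le18Z_\nu$.
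\end{proof}

\section{Local uniqueness}\label{sec:uniq}

Throughout this section we consider the reduced equation \eqref{eq:R} with base point $P$.

\subsection{Synchronous turning points}

\begin{proposition}\label{prop:turn}
Suppose that the differences $\tau_j-\tau_1$ are constant near $(0,x_0)$ and that $k=k_1(P)<\infty$. If the $\psi_j$ are continuous and
\[
|\psi_j(s)-\psi_j(s_j)|=o\bigl(|s-s_j|^{1-1/k}\bigr)\qquad(s\to s_j),
\]
then local uniqueness holds.
\end{proposition}

\begin{proof}
\textbf{Step 1. Coordinates.}
Let $\Theta(t,\xi)$ solve the frozen equation with $\Theta(0,\xi)=x_0+\xi$, and let $\varsigma$ be the sign of $X^k\sigma_1(P)$. Put
\begin{gather*}
S(t,\xi)=\varsigma\bigl(\sigma_1(t,\Theta(t,\xi))-s_1\bigr),\qquad \Psi(s)=\bigl(\psi_j(s_j+\varsigma s)\bigr)_{j},\\
h(t,\xi,y)=(D_\xi\Theta)^{-1}\bigl(f(t,\Theta,y)-f(t,\Theta,y^0)\bigr).
\end{gather*}
The substitution $x=\Theta(t,\xi)$ turns \eqref{eq:R} into $\dot\xi=h(t,\xi,\Psi(S(t,\xi)))$, $\xi(0)=0$. For some $c>0$,
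\[
S(t,0)=ct^k+O(t^{k+1}),\qquad |h|+|h_t|+|D_\xi h|\le C|y-y^0|.
\]
Along solutions, the derivative of $S$ is $q:=S_t+D_\xi S\,h$.

\textbf{Step 2. All solutions leave in the same way.}
For a solution, let $\mu(t)$ be the maximum of $|S|$ along it on $[0,t]$. Then $|\xi(t)|\le Ct\mu^{1-1/k}$, so $\mu\le Ct^k+Ct\mu^{1-1/k}$. This implies $\mu\le Ct^k$. The hypothesis now gives $\Psi(S)-y^0=o(t^{k-1})$, and hence
\[
\xi=o(t^k),\qquad S=ct^k(1+o(1)),\qquad q=ckt^{k-1}(1+o(1)).
\]
So $s=S$ can be used as the independent variable for small $t>0$. We have $t\asymp s^{1/k}$, $\xi=o(s)$ and $d\xi/ds=h/q$, with $y=\Psi(s)$.

\textbf{Step 3. Comparison at equal values of $s$.}
Take two solutions, let $\Delta$ denote differences at the same $s$, and put $\rho=s^{1/k}$. The value $y=\Psi(s)$ is the same for both. On the segment joining the two points $(t,\xi)$, Step~2 gives
\[
S_t\asymp q\asymp\rho^{k-1},\qquad |q_t|\le C\rho^{k-2},\qquad |D_\xi q|\le C,\qquad |h|+|h_t|+|D_\xi h|=o(\rho^{k-1}).
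\]
Since $\Delta S=0$, the mean value theorem yields $|\Delta t|\le C\rho^{1-k}|\Delta\xi|$. It follows that $|\Delta h|\le o(1)|\Delta\xi|$ and $|\Delta q|\le C\rho^{-1}|\Delta\xi|$. Therefore
\[
\Bigl|\frac{d}{ds}\Delta\xi\Bigr|\le\bigl(o(\rho^{1-k})+o(\rho^{k-1})\,\rho^{-1}\rho^{2-2k}\bigr)|\Delta\xi|\le\frac{|\Delta\xi|}{2s}
\]
on some interval $(0,s_*]$. The number $N=\sup_{(0,s_*]}|\Delta\xi|/s$ is finite, and integration gives $N\le N/2$. Thus $\Delta\xi=0$, and then $\Delta t=0$.
\end{proof}

\subsection{Regular points}

Let $P$ be regular. We represent the germs by bounded, uniformly continuous functions on $\R$. Let $\psi_j^\ep$ be their mollifications with a nonnegative kernel supported in $[-\ep,\ep]$, and let $b^\ep$ be the corresponding right-hand side of \eqref{eq:R}.

Choose a compact box of regular points around $P$, and a bound $M$ for $|f|$ on it. Let $T\le1$ and $\ep$ be small. Then solutions of \eqref{eq:R} stay in the cone
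\[
\{(t,x):0\le t\le T,\ |x-x_0|\le Mt\}.
\]
So do the forward trajectories of $b^\ep$ that start in the cone, and along them $(t,x,y)$ stays in the box. Let $\Phi^\ep_{t,s}$ be the flow of $b^\ep$. Let $\Lambda(\ep)$ be the supremum of $|D\Phi^\ep_{t,s}(\xi)|$ over $(s,\xi)$ in the cone and $s\le t\le T$.

\begin{lemma}\label{lem:alek}
If $\Lambda(\ep)\max_j\|\psi_j-\psi_j^\ep\|_\infty\to0$ as $\ep\to0$ for some small $T>0$, then local uniqueness holds.
\end{lemma}

\begin{proof}
For any solution $x$, differentiating $s\mapsto\Phi^\ep_{t,s}(x(s))$ gives the Alekseev--Gr\"obner formula
\[
x(t)-\Phi^\ep_{t,0}(x_0)=\int_0^tD\Phi^\ep_{t,s}(x(s))\,(b-b^\ep)(s,x(s))\,ds .
\]
The right-hand side tends to zero, so every solution equals $\lim_{\ep\to0}\Phi^\ep_{t,0}(x_0)$.
\end{proof}

\begin{proposition}\label{prop:flat}
If $P$ is regular and $\Omega$ vanishes near $P$, then local uniqueness holds for all continuous $\psi_j$.
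\end{proposition}

\begin{proof}
By the Frobenius theorem, \eqref{eq:G} has a smooth invertible solution $G(t,x,y)$ near $P$. The substitution $v=Gw$ turns \eqref{eq:V} into $\dot w=G^{-1}(D_xf\,G-XG)w$. This coefficient is bounded independently of $\ep$. So $\Lambda(\ep)$ is bounded, and Lemma~\ref{lem:alek} applies.
\end{proof}

\begin{proposition}\label{prop:half}
If $P$ is regular and each $\psi_j$ belongs to $\Q$, then local uniqueness holds.
\end{proposition}

\begin{proof}
Let $\beta\in(0,1/2]$ be a H\"older exponent of all the $\psi_j$, so that $\|\psi_j-\psi_j^\ep\|_\infty\le C\ep^\beta$. By Lemma~\ref{lem:alek}, it suffices to prove $\Lambda(\ep)=o(\ep^{-\beta})$ for small $T$.

Fix a trajectory of $b^\ep$ in the cone, defined on an interval $J_0$, and write $\sigma_j(t)$, $y_j(t)$, $W_j(t)$ for the values along it. We estimate the propagator of \eqref{eq:V} over $J_0$. Constants denoted by $C$ or $C_1$ do not depend on $T$, $\ep$ or the trajectory. If $|J_0|<\ep$, the propagator is bounded because $|A|\le C/\ep$. Otherwise we bisect $J_0$ repeatedly until the lengths lie in $[\ep,2\ep)$.

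\textbf{Step 1. Hypotheses of Lemma~\ref{lem:sew}.}
Let $L-1$ be a bound for all $|g_j|$ on the box. For an interval $J=[t',t'']$ of the bisection, put
\[
M_J=\sum_jW_j(t')[y_j(t'')-y_j(t')],\qquad
o_J^2=\sum_j\frac1{|J|}\int_J\bigl(\osc_{L|J|}\psi_j(\sigma_j(t))\bigr)^2dt .
\]
For each $t\in J$, the interval with center $\sigma_j(t)$ and radius $L|J|$ contains the $\ep$-neighborhood of $\sigma_j(J)$. Hence $y_j$ oscillates on $J$ by at most $o_J$, and $W_j$ by at most $C(|J|+o_J)$. If $J$ has halves $J'$ and $J''$, this gives
\[
|M_J|,\ |M_{J'}|,\ |M_{J''}|\le Co_J,\qquad |M_J-M_{J'}-M_{J''}|\le C(|J|+o_J^2).
\]
If $J$ is of the last generation, then $|(\psi_j^\ep)'|\le C\ep^{-1}\osc_\ep\psi_j$ gives $\int_J|\dot y_j|\le Co_J$. Hence $|M_J|\le Co_J$ and
\[
\int_J|A|\le C(|J|+o_J),\qquad \Bigl|\int_JA-M_J\Bigr|\le C(|J|+o_J^2).
\]
Put $\omega_J^2=C_1(|J|+o_J^2)$ with $C_1$ large. Since $\omega_J\le C|J|^\beta$, all hypotheses of Lemma~\ref{lem:sew} hold when $T$ is small.

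\textbf{Step 2. Summation.}
The speeds $g_j$ are bounded away from zero, so we may change variables from $t$ to $\sigma_j$. For a generation of intervals of length $h/L$ we obtain
\[
\sum_J\omega_J^2\le CT+C\sum_j\frac1h\int_{|s-s_j|\le CT}(\osc_h\psi_j(s))^2\,ds .
\]
Let $\delta=\beta/7$. By the definition of $\Q$, we can fix $T$ and then $h_0>0$ so that this sum is at most $\delta$ whenever $h\le h_0$. The generations with $h>h_0$ together contribute at most a constant depending on $h_0$. There are at most $1+\log_2(1/\ep)$ generations. Lemma~\ref{lem:sew} therefore gives
\[
\Lambda(\ep)=O\bigl(\ep^{-4\delta/\log2}\bigr)=O(\ep^{-6\beta/7}).\qedhere
\]
\end{proof}

\section{Mechanisms for non-uniqueness}\label{sec:nonuniq}

Fix $P=(0,x_0,y^0)\in U$. We construct continuous germs with $\psi_j(s_j)=y_j^0$, smooth off $s_j$, for which local uniqueness fails for \eqref{eq:R}. Germs that are not mentioned are constant. In each case we prescribe a delayed value as a function of time, solve the resulting ordinary differential equation, and read off the germ.

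\subsection{Turning points}

\begin{proposition}\label{prop:N1}
Suppose that $D_{y_i}g_i(P)\ne0$, and let $K$ be an integer with $2\le K\le k_i(P)$. Then local uniqueness fails for a germ $\psi_i$ with
\begin{equation}\label{eq:sing}
|\psi_i'(s)|\le C|s-s_i|^{-1/K}.
\end{equation}
\end{proposition}

\begin{proof}
We suppress the variables $y_j$ with $j\ne i$. The frozen solution $\bar x$ satisfies $|g_i(t,\bar x(t),y_i^0)|\le C_0t^{K-1}$. Choose $\eta$ with $D_{y_i}g_i(P)\eta=C_0+1$, and put $y_\pm(t)=y_i^0\pm t^{K-1}\eta$. Let $x_\pm$ solve $\dot x=f(t,x,y_\pm(t))$ with $x(0)=x_0$. Gronwall's inequality gives $x_\pm-\bar x=O(t^K)$. Thus $s_\pm(t)=\sigma_i(t,x_\pm(t))$ satisfies
\[
\dot s_\pm=g_i(t,\bar x,y_i^0)\pm(C_0+1)t^{K-1}+O(t^K),
\]
and so $\pm\dot s_\pm\asymp t^{K-1}$ for small $t>0$.

The two delayed arguments therefore move monotonically to opposite sides of $s_i$, and $\psi_i(s_\pm(t))=y_\pm(t)$ defines a germ. Both $x_+$ and $x_-$ solve \eqref{eq:R}, and they differ for all small $t>0$. Finally, $|\psi_i'(s_\pm(t))|\le C/t$ and $|s_\pm(t)-s_i|\asymp t^K$, which gives \eqref{eq:sing}.
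\end{proof}

A germ satisfying \eqref{eq:sing} lies in $W^{1,p}$ for $p<K$. It also lies in $C^{1-1/K}$, and hence in $c^\alpha$ for $\alpha<1-1/K$. In particular, $o$ cannot be replaced by $O$ in Proposition~\ref{prop:turn} when $k\ge2$.

A second delayed argument can be used to bring the first one to a complete stop.

\begin{proposition}\label{prop:N2}
Suppose that at $P$
\begin{equation}\label{eq:N2}
g_i=0,\qquad g_j\ne0,\qquad D_{y_i}g_i\ne0,\qquad D_{y_j}g_i\ne0 .
\end{equation}
Then for every integer $K\ge2$, local uniqueness fails for a smooth germ $\psi_j$ and a germ $\psi_i$ satisfying \eqref{eq:sing}.
\end{proposition}

\begin{proof}
We suppress all delayed values except $y_i$ and $y_j$. By the implicit function theorem there is a smooth function $Y(t,x)$ with $Y(0,x_0)=y_j^0$ and $g_i(t,x,y_i^0,Y(t,x))=0$. Let $\bar x$ solve $\dot x=f(t,x,y_i^0,Y(t,x))$, $x(0)=x_0$, on a two-sided interval. Along $\bar x$, the argument $\sigma_i$ is constant and $\sigma_j$ has nonzero derivative. So $\psi_j(\sigma_j(t,\bar x(t)))=Y(t,\bar x(t))$ defines a smooth germ.

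Now $\hat f(t,x,y_i)=f(t,x,y_i,\psi_j(\sigma_j(t,x)))$ is a smooth equation with one delay. Its frozen solution is $\bar x$, so its order at the base point is infinite. The derivative $D_{y_i}g_i(P)$ is unchanged, and Proposition~\ref{prop:N1} applies.
\end{proof}

\subsection{Regular points with curvature}

\begin{proposition}\label{prop:N3}
Let $P$ be regular, and suppose that some matrix $\Omega_{ij}(P)[\eta,\zeta]$ has an eigenvalue with nonzero real part. Then for every $\alpha<1/2$, local uniqueness fails for some germs $\psi_i,\psi_j$ of class $c^\alpha$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:curv} we have $i\ne j$, say $(i,j)=(1,2)$. Write $\eta_1=\pm\eta$ and $\eta_2=\zeta$, with the sign chosen so that $\Omega_0=\Omega_{12}(P)[\eta_1,\eta_2]$ has an eigenvalue with negative real part. For $u\in\R^2$ put
\[
y(u)=(y_1^0+u_1\eta_1,\ y_2^0+u_2\eta_2,\ y_3^0,\dots,y_m^0).
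\]
From now on, $i$ ranges over $\{1,2\}$.

\textbf{Step 1. The germs and a first solution.}
Choose $a\ge1$ with $\gamma:=a/(2a+2)>\alpha$, and let
\[
u(t)=t^a\bigl(\cos t^{-2a-1},\ \sin t^{-2a-1}\bigr),\qquad u(0)=0 .
\]
For $0<t\le1$,
\begin{equation}\label{eq:u}
|u|=t^a,\quad|\dot u|\le Ct^{-a-2},\quad|\ddot u|\le Ct^{-3a-4},\quad u_1\dot u_2-u_2\dot u_1=-(2a+1)t^{-2}.
\end{equation}
For $t/2\le t'\le t$ we have $|u(t)-u(t')|\le C\min\{t^a,t^{-a-2}|t-t'|\}\le C|t-t'|^\gamma$. For $t'<t/2$ the same bound follows from $|u|=t^a$. So $u\in C^\gamma$.

Let $\bar x$ solve $\dot x=f(t,x,y(u(t)))$ with $x(0)=x_0$. Since $g_i(P)\ne0$, the map $\bar\sigma_i(t)=\sigma_i(t,\bar x(t))$ is a $C^1$-diffeomorphism from a small interval $[0,T]$ onto a one-sided neighborhood of $s_i$. Define $\psi_i(\bar\sigma_i(t))=y_i^0+u_i(t)\eta_i$, and put $\psi_i=y_i^0$ on the other side of $s_i$. Then $\psi_i$ is of class $C^\gamma$ and is smooth off $s_i$, and $\bar x$ solves \eqref{eq:R}.

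We have $|\ddot{\bar\sigma}_i|\le C(1+|\dot u|)$. So \eqref{eq:u} gives $|\psi_i'|^2+|\psi_i''|\le Ct^{-3a-4}$ at the point $\bar\sigma_i(t)$. If $|v|\le ct$ with $c$ small, then $\sigma_i(t,\bar x(t)+v)\in\bar\sigma_i([t/2,2t])$. Let $W_i(t,x,u)$ denote $W_i[\eta_i]$ at the point $(t,x,y(u))$. For small $t>0$ and $|v|\le ct$, the equation for $v=x-\bar x$ is then
\begin{equation}\label{eq:v}
\dot v=(D_xf+W_1\dot u_1+W_2\dot u_2)v+\mathcal N(t,v),
\end{equation}
where the coefficients are evaluated along $\bar x$, and
\[
\mathcal N(t,0)=0,\qquad |D_v\mathcal N|\le Ct^{-3a-4}|v| .
\]

\textbf{Step 2. A change of frame.}
Let $G(t,x,u)$ be the value at $\lambda=1$ of the solution of
\[
\partial_\lambda\Gamma=\sum_iu_iW_i(t,x,\lambda u)\,\Gamma,\qquad\Gamma(0)=\Id .
\]
Then $G$ is smooth and invertible, and $\Gamma(\lambda)=G(t,x,\lambda u)$. Hence the matrices $\widetilde W_i=G^{-1}(W_iG-\partial_{u_i}G)$ satisfy $u_1\widetilde W_1+u_2\widetilde W_2=0$. It follows that at $u=0$ they vanish, that $\partial_{u_i}G=W_i$, and that their first derivatives are antisymmetric in the two indices. Differentiating the definition at $u=0$, we find
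\[
\partial_{u_1}\widetilde W_2-\partial_{u_2}\widetilde W_1=\partial_{u_1}W_2-\partial_{u_2}W_1+W_2W_1-W_1W_2=\Omega_{12}[\eta_1,\eta_2].
\]
Along $(t,\bar x(t),u(t))$, Taylor's formula and \eqref{eq:u} therefore give
\[
\sum_i\widetilde W_i\dot u_i=\tfrac12(\Omega_0+O(t))(u_1\dot u_2-u_2\dot u_1)+O(|u|^2|\dot u|)=-t^{-2}\bigl((a+\tfrac12)\Omega_0+O(t)\bigr).
\]
The substitution $v=G(t,\bar x(t),u(t))\,w$ thus turns \eqref{eq:v} into
\[
\dot w=-t^{-2}\bigl((a+\tfrac12)\Omega_0+O(t)\bigr)w+G^{-1}\mathcal N(t,Gw).
\]

\textbf{Step 3. A second solution.}
Choose $\mu>0$ so small that $B=(a+\frac12)\Omega_0+\mu\,\Id$ has no imaginary eigenvalue and has a nontrivial stable subspace. Put $s=1/t$ and $z=e^{\mu s}w$. For large $s$, the condition $|z|\le1$ implies $|v|\le ct$. The equation becomes
\[
\frac{dz}{ds}=Bz+R(s,z),\qquad R(s,0)=0 .
\]
The Lipschitz constant of $R(s,\cdot)$ on the unit ball is $O(s^{-1}+s^{3a+2}e^{-\mu s})$, which tends to zero.

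Let $\Pi_-$ and $\Pi_+$ be the stable and unstable projections of $B$. Take $s_0$ large and a small vector $z_0\ne0$ in the range of $\Pi_-$. The Lyapunov--Perron map
\[
z\mapsto e^{(s-s_0)B}z_0+\int_{s_0}^se^{(s-s')B}\Pi_-R(s',z(s'))\,ds'-\int_s^\infty e^{(s-s')B}\Pi_+R(s',z(s'))\,ds'
\]
is a contraction of the unit ball of bounded continuous functions on $[s_0,\infty)$. Its fixed point gives a solution $v=O(e^{-\mu/t})$ of \eqref{eq:v} on $(0,1/s_0]$ with $v(1/s_0)\ne0$. Since \eqref{eq:v} has a smooth right-hand side for $t>0$, $v$ has no zero in this interval. Finally, $b$ is continuous and $v(t)\to0$ as $t\to0$. So $\bar x+v$ is a second solution of \eqref{eq:R}.
\end{proof}

\begin{remark}
The ill-posedness cannot be repaired by selecting one solution for each history. In all three constructions, for small $t>0$ both solutions read the history only where it is smooth. So each is the unique solution, up to a fixed time, through its own history at any small time $t_1>0$. As $t_1\to0$, these two initial data converge to the same point of $\R\times H$. Hence no selection is continuous.
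\end{remark}

\section{Maximal well-posedness and its sharpness}\label{sec:main}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:suff}}]
By Proposition~\ref{prop:wp}, it suffices to check local uniqueness. If $\kappa=1$, then all points are regular and $\Omega\equiv0$, so Proposition~\ref{prop:flat} applies to every continuous history.

Let $\kappa\ge2$. The spaces in question are then contained in $\Q$ by Lemma~\ref{lem:Q}, so Proposition~\ref{prop:half} covers regular base points. If the base point is a turning point, our hypotheses force $\kappa<\infty$. The point is therefore synchronous, of order $k\le\kappa$. The condition of Proposition~\ref{prop:turn} holds in $c^\alpha$ because $\alpha\ge1-1/k$. It holds in $W^{1,p}$ because $p\ge k$ and
\[
|\phi(s)-\phi(s_j)|\le|s-s_j|^{1-1/p}\Bigl|\int_{s_j}^s|\phi'|^p\Bigr|^{1/p}=o\bigl(|s-s_j|^{1-1/p}\bigr).\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:nec}}]
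Now $g_j=1-D\tau_j(x)f(x,y)$. We consider three properties of $f$.
\begin{enumerate}
\item[(N1)] For each synchronous turning point $P$ there is a point $P'$ with $k_1(P')\ge k_1(P)$ and $D_{y_1}g_1(P')\ne0$.
\item[(N2)] If there is a non-synchronous turning point, then \eqref{eq:N2} holds at some point for some $i,j$.
\item[(N3)] If $\Omega\ne0$ at some regular point, then some $\tr\Omega_{ij}$ is nonzero at some regular point.
\end{enumerate}

\textbf{Step 1. These properties imply necessity.}
The delays are distinct, so the germs of Section~\ref{sec:nonuniq} can be joined into histories. Suppose that $\alpha<1-1/\kappa$, and choose $P$ with $\alpha<1-1/\kappa(P)$. If $P$ is regular, then $\kappa(P)=2$, and (N3) together with Proposition~\ref{prop:N3} gives non-uniqueness in $c^\alpha$. If $P$ is a turning point, choose an integer $K$ with $2\le K\le\kappa(P)$ and $\alpha<1-1/K$. Then use (N1) with Proposition~\ref{prop:N1}, or (N2) with Proposition~\ref{prop:N2}.

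Next suppose that there is a turning point and that $p<\kappa$. Turning points have index at least $2$ and regular points at most $2$. So $p<\kappa(P)$ for some turning point $P$. We argue as before, with $p<K\le\kappa(P)$.

\textbf{Step 2. Case (a).}
Property (N3) is trivial for $n=1$. At a zero of $g_i$ we have $\tau_i'\ne0$, so $\partial_{y_l}g_i=-\tau_i'\,\partial_{y_l}f\ne0$ for every $l$. This gives (N1). It also shows that, near such a zero, the set $\{g_i=0\}$ projects onto a full neighborhood in the $x$-axis. If the zero is not synchronous, this set therefore contains a point at which $\tau_j'\ne\tau_i'$ for some $j$. At that point $g_j=1-\tau_j'/\tau_i'\ne0$, which gives (N2).

\textbf{Step 3. Property (N1) is generic.}
Let $d=n(m+1)$. We work over the open set of those $x$ near which all $\tau_j-\tau_1$ are constant. In the space of $d$-jets of maps $f$, define for $1\le l\le d+1$
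\[
\Sigma_l=\{X\sigma_1=\dots=X^l\sigma_1=0\},\qquad\Sigma_l'=\Sigma_l\cap\{D\tau_1D_{y_1}f=0\}.
\]
On $\Sigma_1$ we have $D\tau_1f=1$, so $D\tau_1\ne0$ and $f\ne0$. For $i\ge2$,
\[
X^i\sigma_1=-D\tau_1\,D_x^{i-1}f[f,\dots,f]+\text{terms involving only $x$ and $D_x^hf$ with $h<i-1$}.
\]
The equations of $\Sigma_l$ are thus triangular in the jet coordinates, with nonzero diagonal, and they do not involve $D_{y_1}f$. So $\Sigma_l$ and $\Sigma_l'$ are submanifolds of codimensions $l$ and $l+n$.

By Thom's jet transversality theorem \cite[Chapter II, Theorem 4.9]{GG}, the jet of $f$ is transverse to all of them for a residual set of $f$. For such $f$, the synchronous turning points with $k_1>l$ form a submanifold of codimension $l$ in $U$, possibly empty. Those with $D_{y_1}g_1=0$ form a submanifold of larger codimension. Taking $l=d+1$ shows that $k_1\le d+1$ at synchronous turning points, and taking $l=k_1(P)-1$ gives (N1). If $m=1$, all turning points are synchronous, so $\kappa\le2n+1$.

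\textbf{Step 4. Properties (N2) and (N3) are generic.}
Let $O_2$ and $O_3$ be the sets of $f$ for which the conclusions of (N2) and (N3), respectively, hold. Both are open; for $O_2$, note that a zero of $g_i$ with $D_{y_i}g_i\ne0$ persists under perturbation. We show that any $f$ satisfying the premise of (N2) or (N3) lies in the closure of the corresponding set. Each implication then holds off the boundary of an open set, and such a boundary is closed and nowhere dense.

Let $P$ be a non-synchronous turning point with $g_i(P)=0$. Since $D\tau_i\ne0$ there, a small perturbation of $f$ that preserves $f(P)$ makes $D_{y_l}g_i(P)\ne0$ for all $l$. As in Step~2, there is a nearby zero $P'$ of $g_i$ at which $D\tau_j\ne D\tau_i$ for some $j$. If $g_j(P')\ne0$, we are done. Otherwise $D\tau_if=D\tau_jf=1$ at $P'$, so the two covectors are linearly independent. Adding to $f$, near $P'$, a small vector in $\ker D\tau_i\setminus\ker D\tau_j$ produces \eqref{eq:N2}.

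Finally, let $P=(x_0,y^0)$ be regular with $\Omega_{ij}(P)\ne0$. By Lemma~\ref{lem:curv}(ii), $D\tau_i(x_0)\ne D\tau_j(x_0)$. The covectors $\ell_i=D\tau_i/g_i$ and $\ell_j=D\tau_j/g_j$ also differ at $P$, because $\ell_i$ determines $g_i=1/(1+\ell_if)$ and hence $D\tau_i$. Fix a unit vector $e$ and a small vector $w$ with $(\ell_i-\ell_j)w\ne0$. Add to $f$, near $P$, the term
\[
\langle y_i-y_i^0,e\rangle\,\langle y_j-y_j^0,e\rangle\,w .
\]
By Lemma~\ref{lem:curv}(i), this changes $\tr\Omega_{ij}(P)[e,e]$ by $(\ell_i-\ell_j)w$. So $f$ lies in the closure of $O_3$.
\end{proof}

\section{Applications}\label{sec:appl}

Brownian paths do not belong to $C^{1/2}$, but they are still admissible.

\begin{corollary}\label{cor:BM}
Suppose that \eqref{eq:dde} has no turning point. Then every $(t_0,\phi)\in\dom(F)$ with $\phi\in\Q$ has a unique maximal solution. This applies to $\phi=\phi_0+aB$ for all $\phi_0\in C^{1/2}$ and $a\in\R$, where $B$ is any Brownian path outside one null set that does not depend on the equation.
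\end{corollary}

\begin{proof}
On a compact interval, a solution is the sum of the constant extension of its initial history and a Lipschitz function. By Lemma~\ref{lem:Q} it belongs to $\Q$. So Proposition~\ref{prop:half} gives local uniqueness at every time.
\end{proof}

The next three examples satisfy hypothesis (a) of Theorem~\ref{thm:nec}, so the thresholds are exact. In each of them, $x$ is restricted to an interval on which the delays are distinct and lie in $(0,r)$.

\begin{example}
Consider $\ep\dot x(t)=-x(t)-\lambda x(t-1-x(t))$ with $\ep,\lambda>0$, the equation studied by Mallet-Paret and Nussbaum \cite{MPN}. Here $g_1=1-f$, and $Xg_1=1/\ep$ at every turning point. So $\kappa=2$. The IVP is maximally well-posed in the Hilbert space $H^1=W^{1,2}$ and in $c^{1/2}$, with no assumption on the monotonicity of the delayed argument. It is ill-posed in $W^{1,p}$ for $p<2$ and in $c^\alpha$ for $\alpha<1/2$.
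\end{example}

\begin{example}
For $\dot x(t)=-x(t-\tau(x(t)))$, turning points lie over the $x$ with $\tau'(x)\ne0$. Their order is the least $k\ge2$ with $\tau^{(k)}(x)\ne0$. A nonconstant affine delay, as in Driver's example, gives $\kappa=\infty$. The delay $\tau(x)=2+\sin x$ gives $\kappa=3$. The delay $\tau(x)=1+x+x^k$ near $x=0$, with $k\ge2$, gives $\kappa=k$. So every exponent $1-1/k$ occurs.
\end{example}

\begin{example}
Consider the equation with two delays (cf.\ \cite{CHK})
\[
\dot x(t)=-\gamma x(t)-\lambda_1x(t-a_1-c_1x(t))-\lambda_2x(t-a_2-c_2x(t)),
\]
where $\lambda_1\lambda_2\ne0$ and $0<a_1<a_2$. If $c_1=c_2\ne0$ and $\gamma\ne0$, then $\kappa=2$. If $c_1\ne c_2$, then $\kappa=\infty$. In the latter case, restrict $(x,y)$ to a small neighborhood of the origin. There is then no turning point, and
\[
\Omega_{12}=\lambda_1\lambda_2\bigl(c_1^2/g_1^2-c_2^2/g_2^2\bigr)\not\equiv0 ,
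\]
so the restricted equation has $\kappa=2$. For instance,
\[
\dot x(t)=-x(t-1-x(t))-x(t-2)
\]
has, for every $\alpha<1/2$, uniformly small histories in $c^\alpha$ with two solutions, although both delayed arguments increase with speed close to $1$.
\end{example}

\begin{example}\label{ex:nested}
The equation $\dot x(t)=-x\bigl(t-2-x(t)+x(t-1)\bigr)$ is not of the form \eqref{eq:dde}. Let $0<\beta<1$, and choose a history with $\phi(0)=0$ and with $\phi(-1+s)=-s$ and $\phi(-2+s)=-|s|^\beta$ for small $|s|$. The reduced equation is $\dot x=|x|^\beta$, $x(0)=0$, which has many solutions. Thus, for a delay that depends on a past value, uniqueness can fail in every $c^\alpha$ and every $W^{1,p}$, even for uniformly small histories.
\end{example}

\appendix
\section{A borderline estimate for linear systems}

Let $A$ be a continuous matrix function on a compact interval $J_0$. For a subinterval $J$, let $\mathcal U_J$ be the propagator of $\dot v=Av$ from the left to the right endpoint of $J$. Let $\mathcal D_\nu$ be the partition of $J_0$ into $2^\nu$ equal intervals.

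\begin{lemma}\label{lem:sew}
Suppose that matrices $M_J$ and numbers $\omega_J$ are given for $J\in\mathcal D_0\cup\dots\cup\mathcal D_N$, with the following properties.
\begin{enumerate}
\item[\rm(i)] $|M_J|\le\omega_J$, and $\sum_{\nu=0}^N\max_{J\in\mathcal D_\nu}\omega_J\le\log2$.
\item[\rm(ii)] If $J\notin\mathcal D_N$ has halves $J',J''$, then $|M_{J'}|,|M_{J''}|\le\omega_J$ and $|M_J-M_{J'}-M_{J''}|\le\omega_J^2$.
\item[\rm(iii)] If $J\in\mathcal D_N$, then $\int_J|A|\le\omega_J$ and $|\int_JA-M_J|\le\omega_J^2$.
\end{enumerate}
Then $|\mathcal U_{J_0}|\le2\exp\bigl(4\sum_J\omega_J^2\bigr)$.
\end{lemma}

\begin{proof}
Put $R_J=\mathcal U_J-\Id-M_J$ and $\rho_J=\log(1+|R_J|)$. For $J\in\mathcal D_N$, the Peano series gives
\[
\rho_J\le|R_J|\le\omega_J^2+e^{\omega_J}-1-\omega_J\le2\omega_J^2 .
\]
Otherwise let $J'$ and $J''$ be the left and right halves of $J$. From $\mathcal U_J=\mathcal U_{J''}\mathcal U_{J'}$ we obtain
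\[
R_J=(M_{J'}+M_{J''}-M_J)+M_{J''}M_{J'}+(\Id+M_{J''})R_{J'}+R_{J''}(\Id+M_{J'})+R_{J''}R_{J'} .
\]
Let $a=|R_{J'}|+|R_{J''}|+|R_{J'}||R_{J''}|$, so that $1+a=e^{\rho_{J'}+\rho_{J''}}$. By (ii) and Bernoulli's inequality,
\[
1+|R_J|\le1+2\omega_J^2+(1+\omega_J)a\le(1+2\omega_J^2)(1+a)^{1+\omega_J}.
\]
Hence $\rho_J\le2\omega_J^2+(1+\omega_J)(\rho_{J'}+\rho_{J''})$. By (i), the product of the factors $1+\omega_J$ along any chain of nested intervals is at most $2$. Iterating gives $\rho_{J_0}\le4\sum_J\omega_J^2$. Finally, $|\mathcal U_{J_0}|\le2(1+|R_{J_0}|)$.
\end{proof}

\end{document}
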